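\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}
\title{A short proof of generic superexponential growth of the number of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension at least $2$, and give the space $\Diff^r(M)$ of its $C^r$ diffeomorphisms the $C^r$ topology. For $f\in\Diff^r(M)$ put
\[
P_n(f)=\#\{\text{isolated fixed points of } f^n\}.
\]
Artin and Mazur \cite{AM} found a dense set of maps for which $P_n$ has an exponential bound. Questions of Smale \cite{Sm} and Bowen \cite{Bo} would, if answered positively, have made such a bound generic. Kaloshin showed that near homoclinic tangencies no bound at all is generic.

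\begin{Def}
A \emph{homoclinic tangency} is an orbit along which the stable and unstable manifolds of a hyperbolic periodic orbit meet non-transversally. A \emph{Newhouse domain} is an open subset of $\Diff^r(M)$ in which diffeomorphisms with a homoclinic tangency are dense.
\end{Def}

\begin{Thm}\label{growth}
Let $1\le r\le\infty$ and let $\mathcal N\subset\Diff^r(M)$ be a Newhouse domain. For every sequence $(a_n)$ of positive integers there is a residual set $\mathcal R_a\subset\mathcal N$ on which
\[
\limsup_{n\to\infty}P_n(f)/a_n=\infty .
\]
Moreover, the diffeomorphisms that have a curve of periodic points are dense in $\mathcal N$.
\end{Thm}

For $2\le r<\infty$ this is the main theorem of \cite{K} (Theorem 3 of the preprint). The purpose of this paper is a short proof. It rests on the following local statement, in which nothing is assumed about the dimension, the index or the multipliers of the saddle.

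\begin{Thm}\label{arc}
Let $1\le r<\infty$ and let $f\in\Diff^r(M)$ have a homoclinic tangency. Every neighborhood of $f$ contains a $C^\infty$ diffeomorphism some iterate of which fixes every point of an embedded arc.
\end{Thm}

\subsection{Earlier proofs}
The route through tangencies of high order is due to Gonchenko, Shilnikov and Turaev \cite{GST1,GST2,GST3}. One creates many tangencies, merges them into a very flat one, and rescales its return map to find a very degenerate periodic point. Kaloshin \cite{K} follows this route with towers of strongly dissipative saddles, and passes to higher dimension through a persistent invariant surface. For the $C^\infty$ case see \cite{T,Be1}. Mints and Turaev \cite{MT} have recently obtained tangencies of all orders in every dimension, even for analytic maps. Their Theorem 7 gives curves of periodic points, so we claim no novelty for the statements above.

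The shortest treatment we know is Berger's \cite{Be3}, which develops a method of \cite{Be2}. It concerns area-contracting saddles on surfaces and takes many coexisting quadratic tangencies as its input. It merges them in a linearizing chart, renormalizes the return map, and flattens a parabolic point along its center manifold. The input is itself a substantial result. It can be obtained from Newhouse's persistent tangencies \cite{N}, or from the analysis of tangencies of the third class in \cite{GST2}.

We keep the outline and simplify it in three places.

\emph{Many tangencies} come from two elementary arguments: one takes a least parameter value, the other uses the intermediate value theorem. Secondary tangencies are classical \cite[Ch.~3]{PT}, and the idea of creating coexisting ones by varying Palis' modulus \cite{P} belongs to \cite{GST1,GST2}. Here there is no need to preserve the original tangency or to prepare a favorable configuration of signs. Horseshoes, thickness and towers do not appear.

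\emph{Merging} uses the mechanism of \cite[Lemma 5]{GST3}; the square root behind it is also visible in \cite[Lemma 6]{Be3}. We reduce it to the Taylor coefficients of $\sqrt{1+cs}$, in a form valid in every dimension.

\emph{The arc of periodic points} is given by an explicit formula. This replaces the renormalization, the degenerate periodic point and its center manifold, and it removes both dissipativity and the reduction to a surface. Flat tangencies are used for related purposes in \cite{T,MT}.

Besides calculus and the local theory of stable manifolds, we quote only Sternberg's linearization theorem.

Sections \ref{scheme}--\ref{four} prove Theorem \ref{arc}, and section \ref{baire} deduces Theorem \ref{growth}.

\section{Curves of periodic points near a homoclinic tangency}

\subsection{A scheme of the proof of Theorem \ref{arc}}\label{scheme}
Fix a finite $r$. A \emph{perturbation} is an arbitrarily $C^r$-small change. All homoclinic orbits below belong to the same saddle. There are four steps.

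\emph{The first step.} A tangency yields a tangency together with a transverse homoclinic orbit.

\emph{The second step.} In the presence of a transverse orbit, one tangency yields two.

\emph{The third step.} A tangency of order $k-1$ and one more tangency yield a tangency of order $k$.

\emph{The fourth step.} A tangency of order $r$ yields an arc of periodic points.

\subsection{Basic properties of transition maps}
Let $p$ be a point of the saddle orbit and $\nu$ its period. Sternberg's theorem \cite{St} states that a $C^\infty$ diffeomorphism is $C^\infty$ conjugate to its derivative near a hyperbolic fixed point, provided that no eigenvalue is a product of two or more eigenvalues (repetitions allowed). This condition is dense. So after a perturbation $f$ is $C^\infty$, and in a chart centered at $p$
\[
f^\nu=L:(x,y)\mapsto(Ax,By),\qquad (x,y)\in E^s\times E^u,\qquad \|A\|<1,\quad\|B^{-1}\|<1 .
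\]
The tangency survives, after a correction. Compact pieces of the invariant manifolds vary continuously in the $C^1$ topology, so near an old point of tangency they have two close points with close unit tangent vectors. Take an affine map near the identity that sends the unstable pair to the stable one, cut it off in a fixed small ball, and compose it with $f$. This restores the tangency and changes nothing near the saddle orbit. We write
\[
\alpha_n=\|A^n\|,\qquad\beta_n=\|B^{-n}\| .
\]

Let $V$ be a product of small balls about $0$ in $E^s$ and $E^u$. A homoclinic orbit contains points $(0,y^-)$ and $(x^+,0)=f^N(0,y^-)$ of $V$, with $N>0$ and $x^+,y^-\neq0$. Its \emph{transition map} is the restriction $T=(F,G)$ of $f^N$ to a neighborhood of $(0,y^-)$. Put $g(y)=G(0,y)$. The orbit is a tangency exactly when $Dg(y^-)$ is singular.

The first lemma allows us to perturb $L$ and the transition maps independently.

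\begin{Lm}\label{free}
Given finitely many distinct homoclinic orbits, choose $V$ small enough, and let $T_i=f^{N_i}$ be their transition maps. There are neighborhoods $D_i\subset V$ of the points $(0,y_i^-)$ with the following property. For all perturbations $\tilde L=(\tilde A,\tilde B)$ of $L$ and all smooth perturbations $\tilde T_i$ of $T_i$ there is a smooth perturbation $\tilde f$ of $f$ with $\tilde f^\nu=\tilde L$ on $V$ and $\tilde f^{N_i}=\tilde T_i:D_i\to V$. If a word
\[
\tilde T_{i_k}\tilde L^{n_{k-1}}\cdots\tilde T_{i_2}\tilde L^{n_1}\tilde T_{i_1},
\]
with each $\tilde T_i$ restricted to $D_i$, takes a point of $E^u$ into $E^s$, then this point is homoclinic for $\tilde f$. Different words give different orbits.
\end{Lm}

\begin{proof}
Take a neighborhood $W$ of $p$ so small that $f^\nu=L$ on $W$, the sets $W,\dots,f^{\nu-1}(W)$ are disjoint, and the $i$-th orbit has a point $z_i$ outside the closure $W^*$ of their union. Let $\overline V\subset W$. Then $z_i=f^{k_i}(0,y_i^-)$ with $0<k_i<N_i$. Choose disjoint closed balls $Z_i$ about the $z_i$ that miss $W^*$ and all other points of the given orbits.

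Let $h_0$ be supported in $W$ and equal to $L^{-1}\tilde L$ on $V$, and put $f_0=fh_0$. Let $h_i$ be supported in $Z_i$ and equal to $f_0^{k_i-N_i}\tilde T_if_0^{-k_i}$ on a fixed smaller ball about $z_i$. With fixed cut-off functions, all these maps are diffeomorphisms $C^r$-close to the identity. Then $\tilde f=f_0h_1h_2\cdots$ has the required iterates if the $D_i$ are small.

If a point and its image under $\tilde L^n$ lie in $V$, so do the intermediate images. Hence each word is an iterate of $\tilde f$. An orbit that follows a word visits $Z_i$ once for each letter $\tilde T_i$, and makes no other visits to the balls. The times of these visits determine the word.
\end{proof}

We drop the tildes after each perturbation. The new map is again smooth and linear near $p$, so the lemma can be applied afresh to its homoclinic orbits.

\begin{Def}
A tangency has \emph{order at least $k$} if $g(\gamma(\sigma))=O(\sigma^{k+1})$ for some immersed curve $\gamma$ in $E^u$ with $\gamma(0)=y^-$. It is \emph{simple} if $\dim\ker Dg(y^-)=1$. It is a \emph{fold} if
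\begin{equation}\label{fold}
g(t,z)=(t^2+q(z),\,z),\qquad q(z)=O(|z|^2),
\end{equation}
in some coordinates $(t,z)$ centered at $y^-$ and some linear coordinates on the target $E^u$.
\end{Def}

Order at least $k$ means that a curve in the unstable manifold and a curve in the stable manifold have the same $k$-jet. It therefore does not depend on the choice of $T$. Every tangency has order at least $1$.

For a simple tangency let $e$ span the kernel of $Dg(y^-)$, and let $\ell$ be a covector whose kernel is the image of $Dg(y^-)$. Put
\[
e'=\partial_yF\,e\in E^s,\qquad \ell'=\ell\circ\partial_xG\in(E^s)^*,
\]
with derivatives taken at $(0,y^-)$. Both are nonzero because $DT$ is invertible. For a fold we take $e=\partial_t$, let $\ell$ be the first target coordinate, and write $w=(1,0)$ for the first target basis vector.

\begin{Lm}\label{generic}
Each of the following can be achieved by perturbing only the transition maps concerned.

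\textup{(a)} A homoclinic orbit can be made transverse. A tangency can be made a fold. A tangency of order at least $k$ can be made simple while keeping order at least $k$.

\textup{(b)} Let $A_\infty$ and $B_\infty$ be nonzero endomorphisms of $E^s$ and $E^u$. One can arrange finitely many inequalities $\ell'(A_\infty v)\ne0$ and $\ell(B_\infty u)\neq0$, where $\ell,\ell'$ belong to a simple tangency, while $v\in\{x^+,e'\}$ and $u\in\{y^-,e\}$ belong to another orbit. Transversality, simplicity, folds and orders are preserved.
\end{Lm}

\begin{proof}
(a) For transversality add to $G$ a small generic linear function of $y-y^-$. For a tangency take coordinates $(t,z)$ in which $\gamma$ is the $t$-axis. Adding a small term linear in $z$ makes $\partial_zg$ injective and does not change $g(t,0)$, so the tangency becomes simple. Adding a small term in $t^2$ then makes $\ell(\partial_t^2g)\neq0$. Use $\pm\ell$ as the first target coordinate and the other components of $g$ as a new $z$. The Morse lemma with parameters now gives (\ref{fold}).

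(b) Replace $T$ by $(R_1\times Q_1)\,T\,(R_2\times Q_2)^{-1}$, with four linear maps close to the identity. This preserves the listed properties. It multiplies $x^+,e'$ by $R_1$ and $y^-,e$ by $Q_2$, and turns $\ell,\ell'$ into $\ell Q_1^{-1},\ell'R_2^{-1}$. So the vector and the covector in each inequality range independently over open sets, and each inequality holds for an open dense set of choices.
\end{proof}

On a surface there is no variable $z$, every tangency is simple, and (b) holds automatically.

\subsection{The first step: a second homoclinic orbit}

\begin{Lm}\label{one}
If $f$ has a tangency, then a perturbation of $f$ has both a tangency and a transverse homoclinic orbit.
\end{Lm}

\begin{proof}
Make the tangency a fold. Take a small box $Y=\{|t|\le\delta,\ |z|\le\delta\}$ and $0<\eps_0<\delta^2$. Replace $G$ by $G-\eps w$, where $0\le\eps\le\eps_0$. Homoclinic orbits with the word $TL^nT$ are given by the zeros $(y_1,y_2)\in Y\times Y$ of
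\[
H_{n,\eps}(y_1,y_2)=\bigl(g(y_1)-\eps w-B^{-n}y_2,\ \ G(A^nF(0,y_1),y_2)-\eps w\bigr).
\]
Singular zeros give tangencies, as one sees by eliminating $y_2$ from the first equation.

As $n\to\infty$, this map tends to $(g(y_1)-\eps w,\ g(y_2)-\eps w)$ in $C^1$, uniformly in $\eps$. By (\ref{fold}), the limit has no zeros on the boundary of $Y\times Y$, and it has a regular zero when $\eps=\eps_0$. Fix $n$ so large that the same is true of $H_{n,\eps}$. By compactness there is a least $\eps\in[0,\eps_0]$ for which $H_{n,\eps}$ has a zero. Take this value.

If $\eps=0$, the original tangency coexists with an orbit with the word $TL^nT$. If $\eps>0$, the zero is singular, since a regular interior zero would persist for smaller $\eps$. This tangency coexists with the orbit with the word $T$ given by $(t,z)=(\sqrt\eps,0)$. In both cases we have a tangency and another homoclinic orbit. Make the latter transverse by Lemma \ref{generic}(a).
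\end{proof}

\subsection{The second step: two tangencies from one}
We first note how a fold responds to a $C^1$-small change $\psi$ of $g$ on the box $Y$. \emph{There is a number $c(\psi)$, continuous in $\psi$, such that $g+\psi-c(\psi)w$ has a singular zero and}
\begin{equation}\label{crit}
c(\psi)=\ell(\psi(y^-))+O(\|\psi\|_{C^1}^2).
\end{equation}
Indeed, the second component of $g+\psi$ vanishes on a curve $z=z(t)=O(\|\psi\|)$. Along this curve the first component equals $t^2+\ell(\psi(y^-))+O(\|\psi\|\,|t|+\|\psi\|^2)$. Let $c(\psi)$ be its minimum over $|t|\le\delta$. The minimum is attained at an interior point, and there the derivative of $g+\psi$ along the curve is zero.

\begin{Lm}\label{two}
Suppose that $f$ has a tangency and a transverse homoclinic orbit. A perturbation replaces the tangency by two distinct ones. It keeps the transverse orbit and any finite collection of other tangencies.
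\end{Lm}

\begin{proof}
Let $T$ be the transition map of the tangency, made a fold, and let $S$ be that of the transverse orbit, with its points $(0,y_S^-)$ and $(x_S^+,0)$.

For large $n$ let $m=m(n)$ be the least integer with $\alpha_m\le\beta_n$. Then $m\to\infty$ and $\|A^{-1}\|^{-1}\le\alpha_m/\beta_n\le1$. Along a subsequence,
\[
A^m/\beta_n\to A_\infty\ne0,\qquad B^{-n}/\beta_n\to B_\infty\neq0 .
\]
By Lemma \ref{generic}(b) we may assume that $a=\ell'(A_\infty x_S^+)$ and $b=\ell(B_\infty y_S^-)$ are nonzero. Replace $A$ by
\[
A_\theta=\theta^{1/m}A,\qquad \theta\in J=\bigl[\tfrac12|b/a|,\ 2|b/a|\bigr].
\]
This change tends to zero as $n\to\infty$, yet it multiplies $A^m$ by $\theta$.

By transversality, $S(E^u)$ is locally a graph $x=\xi(y)$ with $\xi(0)=x_S^+$, and $S^{-1}(E^s)$ is locally a graph $y=\zeta(x)$ with $\zeta(0)=y_S^-$. Their images under $L^m$ and $L^{-n}$ contain the graphs of
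\[
\xi_n(y)=\theta A^m\xi(B^{-m}y),\qquad \zeta_n(x)=B^{-n}\zeta(A_\theta^nx).
\]
Both functions are $O(\beta_n)$ in $C^1$. Uniformly in $\theta$ we have $\xi_n/\beta_n\to\theta A_\infty x_S^+$ and $\zeta_n/\beta_n\to B_\infty y_S^-$.

For $i,j\in\{0,1\}$ consider the word $(SL^n)^jT(L^mS)^i$. Its homoclinic orbits are given by the zeros of
\[
g_{ij}(y)=G\bigl(i\xi_n(y),y\bigr)-j\,\zeta_n\bigl(F(i\xi_n(y),y)\bigr),
\]
and singular zeros give tangencies. Subtracting $cw$ from $G$ subtracts $cw$ from all four maps $g_{ij}$. By (\ref{crit}), the word with indices $i,j$ therefore has a tangency when $c$ equals
\[
c_{ij}(\theta):=c(g_{ij}-g)=\beta_n\bigl(i\theta a-jb+o(1)\bigr).
\]
These functions of $\theta$ are continuous, and the $o(1)$ is uniform on $J$.

Let $n$ be large. If $ab>0$, then $c_{11}-c_{00}$ changes sign on $J$. If $ab<0$, then $c_{10}-c_{01}$ does. So for some $\theta$ two of the four numbers $c_{ij}(\theta)$ have a common value $c=O(\beta_n)$. Subtracting $cw$ from $G$ gives tangencies for two different words. The orbit of $S$ remains transverse, and the other transition maps have not been touched.
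\end{proof}

\subsection{The third step: raising the order of a tangency}
A curve lifted through a fold acquires a square root. Close to the branch point, the $k$-th derivative of the root is much larger than the lower ones. We use it to cancel the $k$-th Taylor coefficient of another tangency.

\begin{Lm}\label{three}
Let $k\geq2$. Suppose that $f$ has two distinct tangencies, the second of order at least $k-1$. A perturbation replaces them by a tangency of order at least $k$, and keeps any finite collection of other tangencies.
\end{Lm}

\begin{proof}
Make $T_1$ a fold and $T_2$ simple. Let $g_2(\gamma(\sigma))=\sigma^ku_0+O(\sigma^{k+1})$ and $e_2=\gamma'(0)$. Along a subsequence, $A^n/\alpha_n\to A_\infty\ne0$ and $B^{-n}/\beta_n\to B_\infty\neq0$. Put $v=A_\infty e_1'$. By Lemma \ref{generic}(b) we may assume that
\[
c:=\ell_1(B_\infty e_2)\neq0,\qquad \ell_2'(v)\ne0 .
\]
The second inequality says that $\partial_xG_2\,v$ lies outside the hyperplane $\operatorname{im}Dg_2$. Hence $u_0+\kappa\,\partial_xG_2\,v+Dg_2\,u=0$ for some $\kappa\in\R$ and $u\in E^u$. Replacing $\gamma(\sigma)$ by $\gamma(\sigma)+\sigma^ku$, which has the same velocity at $0$, we get
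\begin{equation}\label{target}
G_2\bigl(\kappa\sigma^kv,\gamma(\sigma)\bigr)=O(\sigma^{k+1}).
\end{equation}
If $\kappa=0$ we are done. Otherwise we construct curves in the unstable manifold whose $k$-jets tend to that of $(\kappa\sigma^kv,\gamma(\sigma))$.

In the target coordinates of the fold write
\[
B^{-n}\gamma(\sigma)=\bigl(\varphi_n(\sigma)+q(z_n(\sigma)),\ z_n(\sigma)\bigr).
\]
Then $z_n=O(\beta_n)$ and $\varphi_n/\beta_n\to\ell_1(B_\infty\gamma)$, with all derivatives. Let $\eta=\eta_n\to0$ be positive numbers, to be chosen below, and put $\rho=\sqrt{\beta_n\eta}$. Add the small vector $(\varphi_n(0)-\rho^2)w$ to $G_1$, and set
\[
t_n(\sigma)=\pm\sqrt{\rho^2+\varphi_n(\sigma)-\varphi_n(0)} .
\]
By (\ref{fold}), the new map $L^nT_1$ takes the germ of the curve $(t_n,z_n)$ in $E^u$ to
\[
\bigl(x_n(\sigma),\gamma(\sigma)\bigr),\qquad x_n(\sigma)=A^nF_1\bigl(0,(t_n(\sigma),z_n(\sigma))\bigr).
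\]
In particular $(t_n,z_n)$ is immersed.

Substitute $\sigma=\eta s$. On a fixed interval about $s=0$, with all derivatives,
\[
\frac{t_n(\eta s)}\rho\to\pm\sqrt{1+cs},\qquad \frac{z_n(\eta s)-z_n(0)}{\rho}=O(\rho)\to0 .
\]
Since $(t_n(0),z_n(0))\to0$ and $\partial_tF_1=e_1'$ at that limit point, it follows that
\[
\frac{x_n(\eta s)-x_n(0)}{\alpha_n\rho}\to\pm\bigl(\sqrt{1+cs}-1\bigr)v
\]
in the same sense. So for $1\le j\le k$ the Taylor coefficient of $\sigma^j$ in $x_n$ is
\[
\alpha_n\beta_n^{1/2}\,\eta^{1/2-j}\bigl(\pm c_jv+o(1)\bigr),\qquad c_j=\binom{1/2}{j}c^j\neq0 .
\]
Choose the sign and $\eta$ so that
\[
\pm c_k\,\alpha_n\beta_n^{1/2}\,\eta^{1/2-k}=\kappa .
\]
Then $\eta\to0$, as required. The coefficient of $\sigma^k$ tends to $\kappa v$. For $1\le j<k$ the coefficient is $O(\eta^{k-j})$, and $x_n(0)\to0$. Thus the $k$-jet of $x_n$ tends to $\kappa\sigma^kv$.

By (\ref{target}), the Taylor polynomial $\Pi_n$ of degree $k$ of $G_2(x_n(\sigma),\gamma(\sigma))$ tends to zero. Fix a smooth function $\tau$ on $E^u$ with $\tau(\gamma(\sigma))=\sigma$ for small $\sigma$, and subtract $\Pi_n(\tau(y))$ from $G_2(x,y)$. For large $n$ this is a perturbation. After it, $T_2L^nT_1$ takes the curve $(t_n,z_n)$ to within $O(\sigma^{k+1})$ of $E^s$. This is a tangency of order at least $k$.
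\end{proof}

\subsection{The fourth step: an arc of periodic points}\label{four}

\begin{Lm}\label{close}
If $f$ has a tangency of order at least $r$, then an iterate of some perturbation of $f$ fixes every point of an embedded arc.
\end{Lm}

\begin{proof}
Write $T(0,\gamma(\sigma))=(X(\sigma),\varphi(\sigma))$, where $\varphi(\sigma)=O(\sigma^{r+1})$. Consider the arc
\[
\Gamma_n(\sigma)=\bigl(X(\sigma),B^{-n}\gamma(\sigma)\bigr),\qquad\text{so that}\qquad L^n\Gamma_n(\sigma)=\bigl(A^nX(\sigma),\gamma(\sigma)\bigr).
\]
The error $\Delta_n=\Gamma_n-TL^n\Gamma_n$ tends to $(0,-\varphi)$ with all derivatives, on a fixed interval about $0$. Take $\tau$ with $\tau(\gamma(\sigma))=\sigma$ as before, and a smooth function $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
\[
\tilde T(x,y)=T(x,y)+\chi\bigl(\tau(y)/\delta\bigr)\,\Delta_n(\tau(y)).
\]
The $C^r$ norm of $\chi(\sigma/\delta)\varphi(\sigma)$ is $O(\delta)$. So $\tilde T$ is a perturbation of $T$ if we first take $\delta$ small and then $n$ large. For $|\sigma|\le\delta$ we have $\tilde TL^n\Gamma_n(\sigma)=\Gamma_n(\sigma)$. By Lemma \ref{free}, $\tilde f^{N+\nu n}$ fixes this arc pointwise. The arc is embedded because $\gamma$ is embedded on a short interval.
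\end{proof}

\begin{proof}[Proof of Theorem \ref{arc}]
Apply Lemma \ref{one}, and then Lemma \ref{two} $r-1$ times, to obtain $r$ distinct tangencies. Lemma \ref{three} with $k=2,\dots,r$ merges them into one of order at least $r$. Now apply Lemma \ref{close}. We have made finitely many perturbations, each as small as we wish.
\end{proof}

\subsection{A proof of Theorem \ref{growth}}\label{baire}
By Theorem \ref{arc}, the diffeomorphisms with an arc of periodic points of a common period are dense in $\mathcal N$. This is also true for $r=\infty$, because a $C^\infty$ neighborhood of $f$ contains all smooth diffeomorphisms in some $C^k$ neighborhood with $k$ finite. This proves the second assertion.

Let $\mathcal U_m$ be the set of $f\in\mathcal N$ such that, for some $n\ge m$, the map $f^n$ has at least $na_n$ hyperbolic fixed points. This set is open. To see that it is dense, let $f^n$ fix an arc pointwise. Passing to a multiple of $n$, we may assume that $n\ge m$. Choose $na_n$ points of the arc on distinct orbits, and surround them by disjoint balls that contain no other points of these orbits. Compose $f$ with a diffeomorphism that is supported in the balls and is, in a chart, the homothety of ratio $1+\eps$ near each chosen point. It can be taken $C^\infty$-close to the identity when $\eps$ is small.

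The chosen orbits are unchanged. At a chosen point of least period $d$, the derivative of $f^n$ is multiplied by $(1+\eps)^{n/d}$. For all small $\eps>0$ these points are therefore hyperbolic, and the new map lies in $\mathcal U_m$.

Hyperbolic fixed points are isolated. Hence every $f$ in the residual set $\mathcal R_a=\bigcap_m\mathcal U_m$ satisfies $P_n(f)\ge na_n$ for infinitely many $n$. \qed

\section{Concluding remarks}
The arcs of Theorem \ref{arc} lie in an arbitrarily small neighborhood of the saddle orbit and the given orbit of tangency, since every word we used follows these two orbits.

The proof depends on cut-off functions and on changing $A$ while $B$ stays fixed. As written, it does not cover analytic or area-preserving maps, for which see \cite{GST3,MT}. Nor does it address the growth of $P_n$ in typical parameter families, which is the subject of \cite{Be1,Be3}.

\end{document}
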